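\documentclass[reqno,a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\E{\mathbb E}
\def\e{\varepsilon}
\def\var{\varphi}
\def\Om{\Omega}
\renewcommand{\H}{\mathcal H}
\newcommand{\K}{\mathcal K}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\co}{co}

\title{A quantitative Freiman theorem\\ for sumsets in high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every measurable set $A\subset\R^n$ satisfies $|A+A|\geq |2A|$. We describe the sets for which
$|A+A|\leq K|2A|$, where $K$ is an arbitrary constant and $n$ is large. After a linear change of
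variables, $99\%$ of such a set lies in the product of a convex body and a set of small doubling
of dimension $O(K^5)$, and this product has measure at most $\exp(CK^4\log^{12}(2Kn))|A|$.
As a consequence, Freiman's theorem holds for $99\%$ of $A$ with the optimal rank and with
constants that are quasi-polynomial in $n$, whereas the known methods lose at least an
exponential factor. The result extends to two different summands. A loss of order $\sqrt n$ in the
measure of the product is unavoidable.
\end{abstract}

\section{Introduction}
For $A,B\subset\R^n$, $\lambda>0$, and an integer $k\geq1$, write
$$
A+B:=\{a+b:a\in A,\ b\in B\},\qquad \lambda A:=\{\lambda a:a\in A\},\qquad
A^{[k]}:=\tfrac1k(\underbrace{A+\ldots+A}_{k\text{ times}}).
$$
We use $|\cdot|$ for the (outer) Lebesgue measure and $\co(A)$ for the convex hull. The sets $A$ and
$B$ are always measurable, with positive and finite measure. Since $A^{[2]}\supset A$, we have
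$|A+A|\geq|2A|=2^n|A|$, and convex sets give equality. This paper is about the structure of the sets
satisfying
\begin{equation}
\label{eq:doubling}
|A+A|\leq K|2A|.
\end{equation}

When $K$ is very close to $1$, the set $A$ fills most of its convex hull. This was shown by Christ
\cite{christ}, made quantitative by Figalli and Jerison \cite{FJ}, and proved with the sharp exponent
by van Hintum, Spink, and Tiba \cite{HST}; see \cite{FHT} for two different sets. The exact range of
such statements is $K<1+2^{-n}$ \cite{HKthreshold}, so in high dimension they cover a very small part
of the problem.

For larger $K$, convexity has to be combined with arithmetic structure. A \emph{progression of rank $r$}
is a set of the form $P=\{x_0+j_1x_1+\ldots+j_rx_r: j_i\in\Z,\ 0\leq j_i<N_i\}$. If $Q$ is a sufficiently
small convex body, then $P+Q$ satisfies \eqref{eq:doubling} with $K=2^r$. The converse is a continuous
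version of Freiman's theorem \cite{freiman}. With the optimal rank, it is due to van Hintum and Keevash
\cite[Theorem 4.1]{HK} and reads as follows.

\begin{theorem}
\label{thm:HK}
If $A\subset\R^n$ satisfies \eqref{eq:doubling}, then $A$ is covered by at most $M$ translates of a set
$P+Q$, where $P$ is a progression of rank at most $\log_2K$, $Q$ is a parallelotope, and
$|P+Q|\leq M|A|$. Here $M$ depends only on $K$ and $n$.
\end{theorem}

The hypothesis \eqref{eq:doubling} makes sense uniformly in $n$: for instance, it is unchanged if
$A$ is replaced by its Cartesian product with a convex body. Thus one would like to know how much of
this structure survives as $n\to\infty$. The general theory of set addition is of little help, because it regards
$A$ as a set with doubling constant $2^nK$. The bounds of Sanders \cite{sanders} and Raghavan
\cite{raghavan} then lose more than an exponential factor in $n$, and even the polynomial
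Freiman-Ruzsa conjecture would lose $2^{O(n)}$. The same loss already occurs in the
Pl\"unnecke-Ruzsa inequalities and in the covering lemmas on which that theory is built
(see \cite{TV}, and \cite{BM,FMZ} for their counterparts in convex geometry).

Our main result shows that the exponential loss is not necessary. Up to a quasi-polynomial factor,
a set satisfying \eqref{eq:doubling} is convex in all but boundedly many directions.

\begin{theorem}
\label{thm:main}
There is an absolute constant $C$ with the following property. Let $A\subset\R^n$ satisfy
\eqref{eq:doubling}, let $0<\e<1$, and set $\kappa:=K/\e$. Then there exist a compact set
$A'\subset A$ with $|A'|\geq(1-\e)|A|$ and an integer $0\leq d\leq \min\{n,C\kappa^5\}$ such that,
after a volume-preserving linear change of variables,
$$
A'\subset Y\times\K,\qquad |Y\times\K|\leq\exp\bigl(C\kappa^4\log^{12}(2\kappa n)\bigr)\,|A|,
$$
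where $\K\subset\R^{n-d}$ is a convex body and $Y\subset\R^d$ is a bounded open set with
$|Y+Y|\leq\kappa|2Y|$.
\end{theorem}

(By convention, $\R^0$ is a point of measure $1$.) Since $d$ is bounded independently of $n$, any
structure theorem in fixed dimension can now be applied to $Y$. For example, Theorem \ref{thm:HK} gives the following.

\begin{corollary}
\label{cor:freiman}
Let $A\subset\R^n$ satisfy \eqref{eq:doubling} and let $0<\e<1$. Then a subset of $A$ of measure at
least $(1-\e)|A|$ is covered by at most $M$ translates of a set $P+Q$, where $P$ is a progression of rank
at most $\log_2K$, $Q$ is a convex body, $|P+Q|\leq M|A|$, and
$$
M=\exp\bigl(C(K,\e)\log^{12}(2n)\bigr).
$$
\end{corollary}

To our knowledge, no subexponential bound has appeared in the literature even in the range $K<2$, where $P$ is a
single point; compare \cite[Theorem 1.2]{HK}.

Neither the exceptional set nor the dependence on $n$ can be removed from Theorem \ref{thm:main}.
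The union of the unit ball and the points $\pm Re_1,\ldots,\pm Re_n$ satisfies \eqref{eq:doubling}
with $K=2$, and the measure of any product $Y\times\K$ with $d<n$ that contains all of it tends to
infinity with $R$. In Appendix B we show that, for $K=2$ and $\e=1/100$, the ratio $|Y\times\K|/|A|$
may have to be of order $\sqrt n$. Hence the dependence on $n$ is optimal up to the power of the
logarithm. We do not know whether a polynomial bound holds. We also point out that the theorem has
content only for $K$ up to a small power of $n$, and that it does not give a small error as $K\to1$.

Our method also yields an inverse theorem for the Brunn-Minkowski inequality
$|\frac12(A+B)|\geq\sqrt{|A||B|}$, with no assumption on the ratio of the two measures.

\begin{theorem}
\label{thm:two}
Let $A,B\subset\R^n$ satisfy $|\frac12(A+B)|\leq K\sqrt{|A||B|}$, let $0<\e<1$, and set $\kappa:=K/\e$.
Then there exist $d\leq C\kappa^{10}$ and, after a volume-preserving linear change of variables, sets
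$A^*=Y_1\times\K_1$ and $B^*=Y_2\times\K_2$, with $Y_i\subset\R^d$ compact and $\K_i\subset\R^{n-d}$
convex, such that $|A\setminus A^*|\leq\e|A|$, $|B\setminus B^*|\leq\e|B|$, and
$$
\sqrt{|A^*||B^*|}\leq\bigl|\tfrac12(A^*+B^*)\bigr|\leq
\exp\bigl(C\kappa^8\log^{12}(2\kappa n)\bigr)\sqrt{|A||B|}.
$$
Here $C$ is an absolute constant.
\end{theorem}

The starting point of the proofs is a Pl\"unnecke inequality in which the dimension does not appear.

\begin{theorem}
\label{thm:plunnecke}
Let $A\subset\R^n$ satisfy \eqref{eq:doubling} and let $0<\e<1$. Then there exists a compact set
$A'\subset A$ with $|A'|\geq(1-\e)|A|$ such that $|(A')^{[k]}|\leq(K/\e)^{4k}|A'|$ for all $k\geq1$.
\end{theorem}

Several of our arguments have classical ancestors. The idea of passing to an extremal subset comes from
Petridis's proof of the Pl\"unnecke inequalities \cite{petridis}. A functional formulation of doubling, well behaved
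under products and quotients, was used in the discrete setting by Matolcsi, Ruzsa, Shakan, and
Zhelezov \cite{MRSZ}. Dyadic sums of dilates appear in \cite{bukh}, and our bound on the large spectrum is an
analogue of Chang's lemma \cite{chang}. The only deep inputs in Theorem \ref{thm:main} are two facts about log-concave measures:
Klartag's bound on the Poincar\'e constant \cite{klartag}, and the Gaussian comparison theorem of
Eldan-Lehec \cite{EL} and Bizeul-Klartag \cite{BK}. The recent solution of the
Kannan-Lov\'asz-Simonovits conjecture (see \cite{BKL}) would lower the exponent $12$, which we have
not tried to optimize.\\

Section \ref{sect:iterated} introduces the class of regular sets and contains the proof of Theorem
\ref{thm:plunnecke}. Theorem \ref{thm:main} is proved in Section \ref{sect:main}, which opens with a
summary of the argument. Corollary \ref{cor:freiman} and Theorem \ref{thm:two} are deduced in Section
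\ref{sect:conseq}. Appendix A contains two geometric lemmas and the precise statements that we
quote about log-concave measures.

\section{Iterated sums: Proof of Theorem \ref{thm:plunnecke}}
\label{sect:iterated}

We first replace \eqref{eq:doubling} by a stronger property, a reverse Pr\'ekopa-Leindler inequality.
We denote by $B_\rho$ the open ball of radius $\rho$ centered at the origin.

\begin{definition}
\label{def:regular}
Let $X,X'\subset\R^n$ be bounded $\sigma$-compact sets of positive measure. A triple of Borel functions
$u,v:\R^n\to(0,\infty]$, $w:\R^n\to[0,\infty]$ is \emph{admissible} for $(X,X')$ if
$$
w\Bigl(\frac{x+x'}2\Bigr)^2\leq u(x)\,v(x')\qquad\forall\,x\in X,\ x'\in X'.
$$
The pair $(X,X')$ is \emph{$K$-regular} if every admissible triple satisfies
$$
\int_{\frac12(X+X')}w\leq K\biggl(\int_Xu\int_{X'}v\biggr)^{1/2}.
$$
The set $X$ is \emph{$K$-regular} if the pair $(X,X)$ is.
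\end{definition}

Regularity is invariant under invertible affine maps. Convex sets are $1$-regular: take $x=x'$ and
use the Cauchy-Schwarz inequality. For $\theta\in\R^n$ we write
$$
|X|_\theta:=\int_Xe^{\theta\cdot x}\,dx.
$$
Choosing $u=v=w=e^{\theta\cdot x}$, we see that a $K$-regular set satisfies
\begin{equation}
\label{eq:tilt}
|X^{[2]}|_\theta\leq K|X|_\theta\qquad\forall\,\theta\in\R^n,
\end{equation}
and in particular \eqref{eq:doubling}. The reason for the definition is part (ii) of the next lemma.

\begin{lemma}
\label{lemma:operations}
\begin{enumerate}
\item[(i)] If $(X_i,X_i')$ is $K_i$-regular for $i=1,2$, then $(X_1\times X_2,X_1'\times X_2')$ is
$K_1K_2$-regular.
\item[(ii)] Let $(X,X')$ be $K$-regular and let $\pi:\R^n\to\R^p$ be a surjective affine map. Assume that
all nonempty fibers $X\cap\pi^{-1}(y)$ and $X'\cap\pi^{-1}(y)$ have positive $(n-p)$-dimensional measure, as
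happens when $X$ and $X'$ are open. Then $(\pi(X),\pi(X'))$ is $K$-regular.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Given an admissible triple for the product, set
$$
U(x):=\int_{X_2}u(x,\cdot),\qquad V(x):=\int_{X_2'}v(x,\cdot),\qquad
W(x):=\int_{\frac12(X_2+X_2')}w(x,\cdot).
$$
The regularity of $(X_2,X_2')$ implies that $(U,V,W/K_2)$ is admissible for $(X_1,X_1')$, and we conclude by
Fubini's Theorem.

(ii) We may assume that $\pi$ is a coordinate projection. Let $Z:=\frac12(X+X')$, and let $f(y)$, $g(y)$, $h(y)$ be the
measures of the fibers of $X$, $X'$, $Z$ over $y$. By the Brunn-Minkowski inequality in the fibers,
$$
h\Bigl(\frac{y+y'}2\Bigr)^2\geq f(y)\,g(y')>0\qquad\forall\,y\in\pi(X),\ y'\in\pi(X').
$$
Hence, if $(u,v,w)$ is admissible for $(\pi(X),\pi(X'))$, the functions $(u/f)\circ\pi$,
$(v/g)\circ\pi$, $(w/h)\circ\pi$ are well defined on $X$, $X'$, $Z$, and (extended by $1$ elsewhere) form an admissible triple for $(X,X')$.
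Their integrals over these sets are $\int_{\pi(X)}u$, $\int_{\pi(X')}v$, and $\int_{\pi(Z)}w$.
\end{proof}

Next we show that regularity can be achieved by discarding a small part of the sets.

\begin{lemma}
\label{lemma:existence}
\begin{enumerate}
\item[(i)] If $|A^{[2]}|\leq K|A|$ and $K'>K$, there is a compact set $F\subset A$ with
$|F|\geq(1-K/K')|A|$ such that $F+B_\rho$ is $K'$-regular for all $\rho>0$.
\item[(ii)] If $|\frac12(A+B)|\leq K\sqrt{|A||B|}$ and $0<\e<1$, there are compact sets $F\subset A$ and
$G\subset B$, with $|F|\geq(1-\e)|A|$ and $|G|\geq(1-\e)|B|$, such that $(F+B_\rho,G+B_\rho)$ is
$(4K/\e)$-regular for all $\rho>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We start with (ii). Set $\alpha:=\frac{2K}\e\sqrt{|B|/|A|}$, $\beta:=\frac{2K}\e\sqrt{|A|/|B|}$, and
$$
\Phi(F,G):=\bigl|\tfrac12(F+G)\bigr|-\alpha|F|-\beta|G|.
$$
Pick compact sets $F_0\subset A$ and $G_0\subset B$ containing at least a fraction $1-\e/2$ of the measure.
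Given $(F_j,G_j)$, choose compact sets $F_{j+1}\subset F_j$ and $G_{j+1}\subset G_j$ such that
$\Phi(F_{j+1},G_{j+1})$ is at most $\Phi(F_j,G_j)$, and is within $2^{-j}$ of the infimum over all such choices.
Since $\Phi$ is continuous along decreasing sequences of compact sets, the intersections
$F:=\bigcap_jF_j$ and $G:=\bigcap_jG_j$ satisfy $\Phi(F,G)\leq\Phi(F_0,G_0)$ and
\begin{equation}
\label{eq:minimal}
\Phi(F,G)\leq\Phi(F',G')\qquad\text{for all compact sets }F'\subset F,\ G'\subset G.
\end{equation}
The first inequality gives $\alpha|F_0\setminus F|+\beta|G_0\setminus G|\leq K\sqrt{|A||B|}$, so $F$
and $G$ have the required measure. Both inequalities persist if we replace each of $F$ and $G$ by the support of the
restriction of Lebesgue measure to it. Thus we may assume that every open set meeting $F$ (resp.\ $G$) does so in positive measure.

Let $(u,v,w)$ be admissible for $(F,G)$, let $Z:=\frac12(F+G)$, and let $t>0$. If $F'\subset F\cap\{u\leq t\}$ and
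$G'\subset G\cap\{v\leq t\}$ are compact, then $w\leq t$ on $\frac12(F'+G')$. So \eqref{eq:minimal} gives
$$
|Z\cap\{w>t\}|\leq|Z|-\bigl|\tfrac12(F'+G')\bigr|\leq\alpha|F\setminus F'|+\beta|G\setminus G'|.
$$
Taking the infimum over $F',G'$ and integrating in $t$, we get
$\int_Zw\leq\alpha\int_Fu+\beta\int_Gv$. Applying this to $(su,v/s,w)$ and optimizing in $s>0$, we find
that $(F,G)$ is regular with constant $2\sqrt{\alpha\beta}=4K/\e$. To conclude, apply Lemma
\ref{lemma:operations} to $(F\times B_\rho,G\times B_\rho)$ and the map $(x,y)\mapsto x+y$. Its nonempty fibers have
positive measure by our assumption on $F$ and $G$.

For (i) we repeat the construction with $\Phi(F):=|F^{[2]}|-K'|F|$. Now $\Phi(F)\leq\Phi(F_0)$ and
$|F^{[2]}|\geq|F|$ give $(K'-1)|F|\geq K'|F_0|-K|A|$, which implies $|F|\geq(1-K/K')|A|$ if $|F_0|$ is close
enough to $|A|$. If $(u,v,w)$ is admissible for $(F,F)$ and $\bar u:=\sqrt{uv}$, then exchanging $x$
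and $x'$ shows that $w(\frac{x+x'}2)^2\leq\bar u(x)\bar u(x')$ for $x,x'\in F$. The level set argument yields
$\int_{F^{[2]}}w\leq K'\int_F\bar u$, so $F$ is $K'$-regular by the Cauchy-Schwarz inequality. We pass to
$F+B_\rho$ as before.
\end{proof}

\begin{proposition}
\label{prop:sums}
Let $X\subset\R^n$ be open and $K$-regular, and let $E\subset\R^n$ be a nonempty bounded convex set of any
dimension.
\begin{enumerate}
\item[(i)] For all $\lambda_1,\ldots,\lambda_q>0$, the set $\lambda_1X+\ldots+\lambda_qX+E$ is $K^q$-regular.
\item[(ii)] If $k$ is a power of $2$, then $|X^{[k]}|_\theta\leq K^k|X|_\theta$ for all $\theta\in\R^n$.
\item[(iii)] If $\lambda_1,\ldots,\lambda_q\in\{1,2^{-1},\ldots,2^{-J}\}$ and $\sum_i\lambda_i=1$, then
$$
|\lambda_1X+\ldots+\lambda_qX+E|\leq K^{qJ}|X+E|.
$$
\end{enumerate}
\end{proposition}

\begin{proof}
Since $X$ is open, we may replace $E$ by its relative interior. Then the set in (i) is an affine image of the product of
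$q$ copies of $X$ and an open convex set, and Lemma \ref{lemma:operations} applies. By (i) and
\eqref{eq:tilt} we have $|X^{[2k]}|_\theta\leq K^k|X^{[k]}|_\theta$, which gives (ii).

We prove (iii) by induction on $J$, the case $J=0$ being trivial. If $J\geq1$, the number of weights equal to
$2^{-J}$ is even. Group the corresponding terms in pairs, replace each pair by $2^{1-J}X$, and call $Z$ the
resulting set. The original set is contained in $Z^{[2]}$, and $|Z^{[2]}|\leq K^q|Z|$ by (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plunnecke}]
Let $A':=F$ be given by Lemma \ref{lemma:existence}(i) with $K'=K/\e$, and set $X:=A'+B_\rho$. Let
$k'\in[k,2k)$ be a power of $2$. Since $X^{[k']}\supset\frac k{k'}X^{[k]}+(1-\frac k{k'})X$, the
Brunn-Minkowski inequality and Proposition \ref{prop:sums}(ii) give
$(|X^{[k]}|/|X|)^{k/k'}\leq(K/\e)^{k'}$. It remains to let $\rho\to0$.
\end{proof}

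\section{The reduction of the dimension: Proof of Theorem \ref{thm:main}}
\label{sect:main}

From now on $C$ denotes an absolute constant, not necessarily the same at each occurrence.
Theorem \ref{thm:main} will follow by iterating the next statement.

\begin{proposition}
\label{prop:main}
Let $n\geq2$, $K\geq2$, and $\Lambda:=\log(Kn)$. Let $X\subset\R^n$ be open and $K$-regular. Then there is
$m\leq\min\{n,CK^4\Lambda^9\}$ such that, after a linear change of variables,
$$
X\subset\pi(X)\times\K,\qquad|\pi(X)\times\K|\leq e^{CK^4\Lambda^{11}}|X|,
$$
where $\pi:\R^m\times\R^{n-m}\to\R^m$ is the projection and $\K\subset\R^{n-m}$ is a convex body.
\end{proposition}

Set $\Om:=\co(X)$, a bounded open convex set. We explain the plan before giving the details.

By Carath\'eodory's theorem, one may need averages of about $n$ points of $X$ to approximate the points of
$\Om$, and for so many summands Proposition \ref{prop:sums} loses a factor $K^n$. In Step 1 we show
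that for a regular set $CK\Lambda^5$ points are enough. If many more were needed, every point of $X$ would lie in a
small cap of $\Om$. Concentration of measure shows that few such caps suffice, and averaging points from different caps then creates more volume
than Proposition \ref{prop:sums} allows.

In Step 2 we deduce that $|X+E|$ changes by at most a quasi-polynomial factor when a small convex set $E$ is
doubled. In other words, $X$ has polylogarithmic codimension at every scale.

In Step 3 we use this to prove that the frequencies at which the Fourier transform of $X$ is large lie near a
subspace $W$ of small dimension. In Step 4 we show that these frequencies carry enough of the $L^2$ norm to
force $X$ to be smooth, at a quasi-polynomially small scale, in the directions orthogonal to $W$.

Finally, in Step 5 we use Step 2 again to pass from this small scale to the scale of $\Om$.

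\subsection*{Step 1: The convex hull is approximated by short averages}
Let $\ell\geq1$ be the smallest power of $2$ such that
\begin{equation}
\label{eq:index}
X+\ell\,\Om=(\ell+1)\Om.
\end{equation}
Up to rounding, $\ell$ is Schneider's non-convexity index of $X$ \cite{schneider}. The inclusion $\subset$ is always true, and equality
holds as soon as $\ell\geq n$, because a convex combination of $n+1$ points has a coefficient that is at least
$1/(n+1)$. We show in this step that
\begin{equation}
\label{eq:ell}
\ell\leq CK\Lambda^5.
\end{equation}
Notice that \eqref{eq:index} implies $X+t\Om=(t+1)\Om$ for all $t\geq\ell$. Using this for
$t=\ell,\ldots,2\ell-1$, we get
\begin{equation}
\label{eq:half}
\Om=\tfrac12X^{[\ell]}+\tfrac12\Om.
\end{equation}

\subsubsection*{Step 1-a: Two measures with the same barycenter}
We may assume that $\ell\geq8$. Set $s:=\ell/8$ and $X':=\frac12(X+\Om)$. The set $X'$ is open and $K$-regular,
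$X\subset X'\subset\Om$, and $(X')^{[\ell]}=\Om$ by \eqref{eq:half}. Hence, by Proposition
\ref{prop:sums}(ii),
\begin{equation}
\label{eq:density}
|\Om|_\theta\leq K^\ell|X'|_\theta\qquad\forall\,\theta\in\R^n.
\end{equation}
By the minimality of $\ell$, there is $z\in\Om$ such that $(\frac\ell2+1)z$ does not belong to
$X+\frac\ell2\Om=2X'+(\frac\ell2-1)\Om$. After a translation, $z=0$. Let
$\|x\|:=\inf\{t>0:x\in t\Om\}$ be the gauge of $\Om$, which need not be even. Then
\begin{equation}
\label{eq:far}
\|-x\|\geq\frac\ell4-\frac12\geq s\qquad\forall\,x\in X'.
\end{equation}
Since $0\in\Om=\co(X')$, the functions $\theta\mapsto|\Om|_\theta$ and $\theta\mapsto|X'|_\theta$ tend to infinity
with $|\theta|$. Let $a$ and $b$ be their respective minimum points. The probability measures
$$
d\mu:=\frac{e^{a\cdot x}\chi_\Om}{|\Om|_a}\,dx,\qquad d\nu:=\frac{e^{b\cdot x}\chi_{X'}}{|X'|_b}\,dx
$$
both have barycenter $0$. Therefore, by \eqref{eq:density},
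\begin{equation}
\label{eq:entropy}
\int\log\frac{d\nu}{d\mu}\,d\nu=\log\frac{|\Om|_a}{|X'|_b}\leq\log\frac{|\Om|_b}{|X'|_b}\leq8s\log K.
\end{equation}
The measure $\mu$ is log-concave, and after a linear change of variables it is isotropic.

\subsubsection*{Step 1-b: Half of $\nu$ lies in few caps}
Consider the compact convex set
$$
T:=\{\theta\in\R^n:\theta\cdot x\geq-1\ \ \forall\,x\in\Om\},\qquad\text{so that}\quad
\max_{\theta\in T}\theta\cdot x=\|-x\|.
$$
Let $R=C\log n$ and $R'=C\sqrt{\log n}$ be as in Theorem \ref{thm:logconcave}, and let $G$ be a standard
Gaussian vector. Since $\|x\|\leq1$ on $\Om$, two applications of Theorem \ref{thm:logconcave}(i) give
$$
\E\|-G\|=\E\|G\|\leq R,\qquad\int\|-x\|\,d\mu\leq R^2.
$$
Set $\eta:=(128R'\log K)^{-1}$, and let $\theta_1,\ldots,\theta_N$ be a maximal $\eta$-separated subset of
$T$. Sudakov's inequality \cite[Theorem 3.18]{LT} states that
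$\eta\sqrt{\log N}\leq C\,\E\max_{\theta\in T}\theta\cdot G$, so
\begin{equation}
\label{eq:net}
\log N\leq C(R/\eta)^2\leq C\Lambda^5.
\end{equation}
The function
$$
f(x):=\max\{(\theta-\theta')\cdot x:\theta,\theta'\in T,\ |\theta-\theta'|\leq\eta\}
$$
is $\eta$-Lipschitz and satisfies $0\leq f(x)\leq\|-x\|+\|x\|$. Apply the entropy inequality
$\int g\,d\nu\leq\int\log\frac{d\nu}{d\mu}\,d\nu+\log\int e^g\,d\mu$ to $g=(f-\int f\,d\mu)/(\eta R')$. By
\eqref{eq:entropy} and Theorem \ref{thm:logconcave}(ii),
$$
\int f\,d\nu\leq R^2+1+\eta R'\,(8s\log K+\log3)\leq R^2+1+\frac s8.
$$
If $s\leq8(R^2+1)$ then \eqref{eq:ell} holds. Otherwise $\int f\,d\nu\leq s/4$, and so
$\nu(\{f\leq s/2\})\geq1/2$. Define the affine functions
$$
\var_j(x):=1+\theta_j\cdot x,\qquad\text{which satisfy}\quad\var_j\geq0\ \text{ on }\Om,\quad\int\var_j\,d\nu=1.
$$
By \eqref{eq:far}, at every point of $X'\cap\{f\leq s/2\}$ one of the $\var_j$ is at least $s/2$. Thus there are
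disjoint Borel sets $P_1,\ldots,P_N\subset X'$ such that
$$
\var_j\geq\frac s2\ \text{ on }P_j,\qquad\sum_jp_j\geq\frac12,\qquad\text{where }p_j:=\nu(P_j).
$$

\subsubsection*{Step 1-c: Averages of the caps have small overlap}
The affine function $\var:=\sum_jp_j\var_j$ is nonnegative on $\Om$ and $\int\var\,d\nu\leq1$. Hence the sets
$Q_j:=P_j\cap\{\var\leq4\}$ satisfy $\sum_j\nu(Q_j)\geq1/4$. Setting $I:=\{j:\nu(Q_j)\geq\frac1{8N}\}$, we
obtain
\begin{equation}
\label{eq:I}
\sum_{j\in I}p_j\geq\sum_{j\in I}\nu(Q_j)\geq\frac18.
\end{equation}
Let $k$ be the smallest power of $2$ with $2^k\geq8N$. For $\mathbf j=(j_1,\ldots,j_k)\in I^k$, set
$$
Z_{\mathbf j}:=\Bigl\{y\in(X')^{[k]}:\ \var(y)\leq4,\ \ \var_{j_i}(y)\geq\frac s{2k}\ \text{ for }i=1,\ldots,k\Bigr\}.
$$
Because the $\var_j$ are affine and nonnegative on $\Om$, the set $Z_{\mathbf j}$ contains
$\frac1k(Q_{j_1}+\ldots+Q_{j_k})$. The Pr\'ekopa-Leindler inequality for the measure $e^{b\cdot x}dx$ then gives
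\begin{equation}
\label{eq:Zj}
|Z_{\mathbf j}|_b\geq\prod_{i=1}^k|Q_{j_i}|_b^{1/k}\geq\frac{|X'|_b}{8N}.
\end{equation}
On the other hand, if $y\in\Om$ and $\var(y)\leq4$, the sum of the $p_j$ over the indices with
$\var_j(y)\geq s/(2k)$ is at most $8k/s$. Consequently
$$
\sum_{\mathbf j\in I^k}p_{j_1}\cdots p_{j_k}\,\chi_{Z_{\mathbf j}}\leq\Bigl(\frac{8k}s\Bigr)^k\chi_{(X')^{[k]}}.
$$
We integrate against $e^{b\cdot x}dx$. By \eqref{eq:I}, \eqref{eq:Zj}, and Proposition \ref{prop:sums}(ii),
$$
\frac{8^{-k}}{8N}\leq\Bigl(\frac{8k}s\Bigr)^kK^k.
$$
Since $8N\leq2^k$, this gives $s\leq128Kk$. As $k\leq C\Lambda^5$ by \eqref{eq:net}, we have proved \eqref{eq:ell}.

\subsection*{Step 2: Neighborhoods of $X$ grow slowly}
Of Step 1 we only keep \eqref{eq:ell} and \eqref{eq:half}, which are affinely invariant. By John's theorem
\cite{john}, we may now choose the coordinates so that
\begin{equation}
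\label{eq:john}
B_1\subset\Om\subset B_n.
\end{equation}
For the rest of the proof, $J$ is the integer such that $n^2\leq2^J<2n^2$.

\subsubsection*{Step 2-a: Changing the scale}
We claim that there is $M\leq e^{CK\Lambda^8}$ such that, whenever a nonempty convex set $E$ is contained in a
translate of $\lambda\overline\Om$,
\begin{equation}
\label{eq:scale}
|X+E|\leq(1+\lambda)^nM^j\,|X+2^{-j}E|\qquad\forall\,j=0,1,2,\ldots
\end{equation}
To see this, define
$$
S:=\sum_{i=1}^J2^{-i}X^{[\ell]}+2^{-J}X.
$$
Iterating \eqref{eq:half}, we see that $S+n^{-2}\,\Om$ contains a translate of $\Om$. We apply Lemma
\ref{lemma:BM} with $U=X+2E$ and $D=\frac1n\overline\Om$. The set $U+D$ lies in a translate of
$(1+2\lambda+\frac1n)\overline\Om$, so
$$
|X+2E+S|\geq\frac1e\Bigl(1+\frac1{1+2\lambda+1/n}\Bigr)^n|X+2E|
\geq\frac1{e^2}\Bigl(\frac{2+2\lambda}{1+2\lambda}\Bigr)^n|X+2E|.
$$
On the other hand, $\frac12X+\frac12S$ is a sum of $\ell J+2$ dilates of $X$ whose weights are powers of $\frac12$, are at least $2^{-J-1}/\ell$, and add up to $1$.
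By Proposition \ref{prop:sums}(iii),
$$
|X+2E+S|=2^n\bigl|\tfrac12X+\tfrac12S+E\bigr|\leq2^nM_0|X+E|,\qquad M_0:=K^{(\ell J+2)(J+1+\log_2\ell)}.
$$
With $M:=e^2M_0$, the two bounds give
$$
\frac{|X+2E|}{(1+2\lambda)^n}\leq M\,\frac{|X+E|}{(1+\lambda)^n}.
$$
Applying this to $(2^{-i}E,2^{-i}\lambda)$ for $i=1,\ldots,j$ proves \eqref{eq:scale}. The bound on $M$
follows from \eqref{eq:ell}.

\subsubsection*{Step 2-b: Passing to a subset}
Let $X^*\subset X$ be open with $|X^*|\geq\tau|X|$ for some $\tau>0$, and let $D$ be a nonempty compact convex set. Then
\begin{equation}
\label{eq:subset}
\bigl|X+\tfrac1nD\bigr|\leq(eK/\tau)^2\,|X^*+D|.
\end{equation}
Indeed, Lemma \ref{lemma:BM} and the inequality $1+t\geq2\sqrt t$ give
$$
2^nK|X|\geq|X^*+X|\geq\frac{2^n}e\biggl(\frac{|X+\frac1nD|}{|X^*+D|}\biggr)^{1/2}|X^*|.
$$

\subsection*{Step 3: The large spectrum is close to a subspace of small dimension}
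Let $\hat\chi_X(\xi):=\int_Xe^{-2\pi i\xi\cdot x}\,dx$, and consider the compact set
$$
\Sigma:=\{\xi\in\R^n:|\hat\chi_X(\xi)|\geq c\,|X|\},\qquad c:=\tfrac12K^{-3/2}.
$$
We show that there is a subspace $W$ such that
\begin{equation}
\label{eq:W}
m:=\dim W\leq CK^4\Lambda^9,\qquad\dist(\xi,W)\leq n^2\quad\forall\,\xi\in\Sigma.
\end{equation}
Choose $m\geq0$ and $\xi_1,\ldots,\xi_m\in\Sigma$ so as to maximize $n^{-2m}|\xi_1\wedge\ldots\wedge\xi_m|$
(this quantity is $1$ for $m=0$), and let $W$ be their span. Adding a vector cannot increase this quantity, which gives
the second part of \eqref{eq:W}. It remains to bound $m$, and we may assume $m\geq1$.

Removing a vector cannot increase the quantity either, so each $\xi_i$ is at distance at least $n^2$ from the span of the others.
Equivalently, the dual basis $v_1,\ldots,v_m\in W$, defined by $\xi_i\cdot v_j=\delta_{ij}$, satisfies
$|v_i|\leq n^{-2}$. By \eqref{eq:john},
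$$
Q:=\{t_1v_1+\ldots+t_mv_m:0\leq t_i\leq1\}\subset\tfrac1n\overline\Om.
$$
For suitable phases $\phi_i$, the function
$$
\psi(x):=\sum_{i=1}^m\cos(2\pi\xi_i\cdot x+\phi_i)
$$
has average at least $cm$ over $X$. Since $\psi\leq m$, the set $X^*:=X\cap\{\psi>cm/2\}$ has measure at least
$c|X|/2$. Set $\delta:=c/(8\pi)$. A translation by a vector in $\delta Q$ changes $\psi$ by at most $cm/4$, so
$$
U:=X^*+\delta Q\subset\{\psi>cm/4\}.
$$
Let $v$ be uniformly distributed in $Q$. For fixed $x$, the variable $\psi(x-v)$ is a sum of $m$ independent variables with
mean zero and values in $[-1,1]$. By Hoeffding's inequality, the probability that $x-v\in U$ is at most
$e^{-c^2m/32}$. Moreover, this probability vanishes unless $x\in X+2Q$. Integrating in $x$ we get
$$
|U|\leq e^{-c^2m/32}\,|X+2Q|.
$$
Now choose $j\leq C\Lambda$ such that $2^{1-j}\leq\delta/n$. By \eqref{eq:scale} with $E=2Q$ and $\lambda=2/n$, followed by
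\eqref{eq:subset},
$$
|X+2Q|\leq e^2M^j\bigl|X+\tfrac\delta nQ\bigr|\leq e^2M^j(2eK/c)^2\,|U|.
$$
Hence $c^2m\leq CK\Lambda^9$, which proves \eqref{eq:W}.

If $m=n$, Proposition \ref{prop:main} holds trivially. So we assume that $V:=W^\perp\neq\{0\}$.

\subsection*{Step 4: $X$ is smooth in the directions of $V$}
We show that there is $\rho\geq e^{-C\Lambda^3}$ such that
\begin{equation}
\label{eq:smooth}
\bigl|X+(V\cap\overline B_\rho)\bigr|\leq e^{C\Lambda^3}|X|.
\end{equation}

\subsubsection*{Step 4-a: A dilate of $\Sigma$ carries part of the $L^2$ norm}
Set $\lambda:=2^{-J}$, and now let $k$ be the smallest power of $2$ with $k\geq J(J+1)$, so that $k\leq C\Lambda^2$. The set
$Z_i:=(1-\lambda)X+\lambda X^{[2^i]}$ is $K^{2^i+1}$-regular, and $Z_{i+1}\subset Z_i^{[2]}$. Also
$Z_0\subset\sum_{i=1}^J2^{-i}X+2^{-J}X$, so $|Z_0|\leq K^k|X|$ by Proposition \ref{prop:sums}(iii). It follows that
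$$
|(1-\lambda)X+\lambda X^{[k]}|\leq K^{k+\log_2k}|Z_0|\leq K^{3k}|X|.
$$
Let $L:=k(1-\lambda)/\lambda$, and let $\beta$ be the law of $(x_1+\ldots+x_k)/L$, where the $x_i$ are independent and
uniform in $X$. Since $(1-\lambda)^{-n}\leq2$, the function $\chi_X*\beta$ vanishes outside a set of measure at most
$2K^{3k}|X|$. Its integral is $|X|$, so the Cauchy-Schwarz inequality and Plancherel's theorem give
$$
\int\biggl(\frac{|\hat\chi_X(\xi/L)|}{|X|}\biggr)^{2k}d\sigma(\xi)=\frac{\|\chi_X*\beta\|_{L^2}^2}{|X|}
\geq\frac12K^{-3k},
$$
where $d\sigma:=|X|^{-1}|\hat\chi_X|^2\,d\xi$ is a probability measure. Outside $L\Sigma$ the integrand is at most
$c^{2k}\leq\frac14K^{-3k}$, and it is at most $1$ everywhere. Therefore
\begin{equation}
\label{eq:mass}
\sigma(L\Sigma)\geq\tfrac14K^{-3k}.
\end{equation}

\subsubsection*{Step 4-b: From the Fourier transform to sumsets}
Let $D:=V\cap\overline B_{1/(6Ln^2)}$, and let $\gamma$ be the uniform probability measure on $D$. By
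\eqref{eq:W} we have $|\xi\cdot v|\leq1/6$ for $\xi\in L\Sigma$ and $v\in D$, so $\hat\gamma\geq1/2$ on
$L\Sigma$. The function $g:=\chi_X*\gamma*\gamma$ is lower semicontinuous, takes values in $[0,1]$, and has integral
$|X|$. By \eqref{eq:mass},
$$
\int_Xg=|X|\int\hat\gamma^2\,d\sigma\geq2\tau|X|,\qquad\tau:=\tfrac1{32}K^{-3k}.
$$
Hence the open set $X^*:=X\cap\{g>\tau\}$ has measure at least $\tau|X|$.

If $v\in tD$ with $t\leq1$, then $D\cap(D+v)\supset(1-t)D$, and so $|g(x+v)-g(x)|\leq1-(1-t)^n\leq nt$ for all $x$.
Thus $X^*+\frac\tau{2n}D$ is contained in $\{g>\tau/2\}$, a set of measure at most $2|X|/\tau$. By
\eqref{eq:subset},
$$
\Bigl|X+\frac\tau{2n^2}D\Bigr|\leq2e^2K^2\tau^{-3}|X|.
$$
Since $\log(1/\tau)\leq C\Lambda^3$ and $L\leq2kn^2$, this proves \eqref{eq:smooth}.

\subsection*{Step 5: Conclusion of the proof}

\subsubsection*{Step 5-a: Proof of Proposition \ref{prop:main}}
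Identify $W\times V$ with $\R^m\times\R^{n-m}$. Let $E\subset V$ be such that $\{y\}\times E$ is, for some $y\in W$, a section of
$\overline\Om$ parallel to $V$ of maximal measure. By \eqref{eq:john} we have $E\subset\overline B_n$, so there is
$j\leq C\Lambda^3$ with $2^{-j}nE\subset V\cap\overline B_\rho$. Using Fubini's Theorem, then \eqref{eq:scale} for the set $nE$ with
$\lambda=n$, and finally \eqref{eq:smooth}, we get
$$
|\pi(X)|\,n^{n-m}\,\H^{n-m}(E)\leq|X+nE|\leq(1+n)^nM^je^{C\Lambda^3}|X|,
$$
where $\H^p$ denotes the $p$-dimensional Hausdorff measure. Hence
$$
|\pi(X)|\,\H^{n-m}(E)\leq n^me^{CK\Lambda^{11}}|X|.
$$
If $m=0$ we take $\K:=\overline\Om$. Otherwise, by Lemma \ref{lemma:shear}, after a volume-preserving shear that does not change $\pi(X)$, the
projection $\K$ of $\overline\Om$ onto $\R^{n-m}$ has measure at most $e(nm)^m\H^{n-m}(E)$. In both cases
$X\subset\pi(X)\times\K$, and the proposition follows from the bound on $m$ in \eqref{eq:W}.\qed

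\subsubsection*{Step 5-b: Iteration}
There is an absolute constant $C_1\geq1$ such that the bound on $m$ in Proposition \ref{prop:main} implies $m\leq n/2$
whenever $n>C_1K^5$. The set $\pi(X)$ is again open and $K$-regular, by Lemma \ref{lemma:operations}(ii). So we can
apply the proposition repeatedly, at most $\log_2n$ times, until the dimension is at most $C_1K^5$. This shows that every open
$K$-regular set $X\subset\R^n$, with $K\geq2$, satisfies in suitable linear coordinates
\begin{equation}
\label{eq:final}
X\subset Y\times\K,\qquad d\leq C_1K^5,\qquad|Y\times\K|\leq\exp\bigl(CK^4\log^{12}(Kn)\bigr)|X|,
\end{equation}
where $Y$ is the projection of $X$ onto $\R^d$ and $\K\subset\R^{n-d}$ is a convex body. After a dilation, the change of coordinates preserves volume.

Now let $A$ be as in Theorem \ref{thm:main}. Let $A'$ be given by Lemma \ref{lemma:existence}(i) with
$K'=\kappa$, and choose $\rho>0$ so small that $X:=A'+B_\rho$ has measure at most $2|A|$. We apply \eqref{eq:final}
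with $2\kappa\geq2$ in place of $K$. Since $Y$ is $\kappa$-regular by Lemma \ref{lemma:operations}(ii), it satisfies
$|Y+Y|\leq\kappa|2Y|$. Theorem \ref{thm:main} is proved.\qed

\section{Two consequences: Proofs of Corollary \ref{cor:freiman} and Theorem \ref{thm:two}}
\label{sect:conseq}

\begin{proof}[Proof of Corollary \ref{cor:freiman}]
Let $r:=\lfloor\log_2K\rfloor$. Decreasing $\e$ if necessary, we can fix $K'$ with $K/(1-\e)<K'<2^{r+1}$.
In this proof $C'$ denotes constants depending only on $K$ and $\e$. Let $A'\subset X\subset Y\times\K$ be as in
Step 5-b, and set $M_1:=|Y\times\K|/|A|$. If $d=0$ we are done, so let $1\leq d\leq C'$.

By Lemma \ref{lemma:existence}(i) applied to $A'$, there is an open $K'$-regular set $X'\subset X$ with
$|X'|\geq|A|/C'$. Its projection $Y'\subset Y$ is $K'$-regular, and
$|Y'|\geq|X'|/|\K|\geq|Y|/(C'M_1)$. By Theorem \ref{thm:HK} in $\R^d$, the set $Y'$ is covered by $C'$ translates of
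$P+Q'$, where $P$ has rank at most $r$, $Q'$ is a parallelotope, and $|P+Q'|\leq C'|Y|$. The difference set of $P+Q'$ is
covered by $2^{r+d}$ translates of $P+Q'$. Thus $Y'-Y'$ is also covered by $C'$ such translates.

We now use Ruzsa's covering argument. Let $F\subset Y$ be maximal such that the sets $y+Y'$, $y\in F$, are disjoint. Then
$\#F\leq|Y+Y|/|Y'|\leq C'M_1$ and $Y\subset F+Y'-Y'$. Hence $A'$ is covered by $C'M_1$ translates of
$(P\times\{0\})+(Q'\times\K)$, a set of measure at most $C'M_1|A|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Let $F\subset A$ and $G\subset B$ be given by Lemma \ref{lemma:existence}(ii). Choose $\rho$ so small that
$X:=F+B_\rho$ and $X':=G+B_\rho$ satisfy $|X|\leq2|A|$ and $|X'|\leq2|B|$. The pairs $(X,X')$ and $(X',X)$ are
$4\kappa$-regular. In particular, $Z:=\frac12(X+X')$ has measure at most $8\kappa\sqrt{|A||B|}$.

The map $(x,x')\mapsto\frac12(x+x')$ sends the pair $(X\times X',X'\times X)$ to $(Z,Z)$. By Lemma
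\ref{lemma:operations}, the set $Z$ is therefore $16\kappa^2$-regular, and \eqref{eq:final} gives a product $Y\times\K$ containing it. Let $Y_1,Y_2$ be the
projections of $F,G$ onto $\R^d$, and let $\K_1,\K_2$ be the convex hulls of their projections onto $\R^{n-d}$. Then
$\frac12(Y_1+Y_2)\subset Y$ and, as $\K$ is convex, $\frac12(\K_1+\K_2)\subset\K$. So the sets
$A^*:=Y_1\times\K_1\supset F$ and $B^*:=Y_2\times\K_2\supset G$ satisfy $\frac12(A^*+B^*)\subset Y\times\K$. The result follows from
\eqref{eq:final} and the Brunn-Minkowski inequality.
\end{proof}

\appendix

\section{Technical results}

A probability measure on $\R^n$ is \emph{isotropic} if it has barycenter $0$ and identity covariance. A \emph{gauge} is a
finite, nonnegative, convex, and positively $1$-homogeneous function.

\begin{theorem}
\label{thm:logconcave}
There is an absolute constant $C$ such that the following holds with $R:=C\log n$ and $R':=C\sqrt{\log n}$. Let $n\geq2$, let
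$\mu$ be an isotropic log-concave probability measure on $\R^n$, and let $G$ be a standard Gaussian vector in $\R^n$.
\begin{enumerate}
\item[(i)] Every gauge satisfies $R^{-1}\,\E\|G\|\leq\int\|x\|\,d\mu\leq R\,\E\|G\|$.
\item[(ii)] Every $1$-Lipschitz function $f$ with $\int f\,d\mu=0$ satisfies $\int e^{f/R'}\,d\mu\leq3$.
\end{enumerate}
\end{theorem}

Part (i) is \cite[Corollary 1.6]{BK}; the upper bound goes back to \cite{EL}. Part (ii) is the exponential
concentration that follows, by \cite{GM}, from the bound $C\log n$ on the Poincar\'e constant of $\mu$
\cite{klartag}.

The next lemma allows one to apply the Brunn-Minkowski inequality to two sets as if they had been thickened.

\begin{lemma}
\label{lemma:BM}
Let $U,S\subset\R^n$ be nonempty bounded open sets, and let $D\subset\R^n$ be a nonempty compact convex set. Then
$$
|U+S|\geq\frac1e\Biggl(1+\biggl(\frac{|S+\frac1nD|}{|U+D|}\biggr)^{1/n}\Biggr)^n|U|.
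$$
\end{lemma}

\begin{proof}
Let $p:=\dim D$, and define
$$
f(x):=\H^p\bigl(\{v\in D:x-v\in U\}\bigr),\qquad
g(x):=\H^p\bigl(\{v\in(1+\tfrac1n)D:x-v\in U+S\}\bigr).
$$
Then $\int f=\H^p(D)\,|U|$ and $\int g\leq e\,\H^p(D)\,|U+S|$. If $s\in S$ and $v_0\in D$, the translation
$v\mapsto v+v_0/n$ maps the set defining $f(x)$ into the set defining $g(x+s+v_0/n)$. Hence
$$
\{g>t\}\supset\{f>t\}+S+\tfrac1nD\qquad\forall\,t>0.
$$
Since $\{f>t\}\subset U+D$, the Brunn-Minkowski inequality gives
$$
|\{g>t\}|\geq\Biggl(1+\biggl(\frac{|S+\frac1nD|}{|U+D|}\biggr)^{1/n}\Biggr)^n|\{f>t\}|,
$$
and we integrate in $t$.
\end{proof}

The last lemma is a variant of the Rogers-Shephard inequality for sections and projections \cite{RS}.

\begin{lemma}
\label{lemma:shear}
Let $1\leq m<n$, and let $\Gamma\subset\R^m\times\R^{n-m}$ be a convex body whose sections parallel to $\R^{n-m}$ have measure at
most $b$. Then, after a linear map of the form $(y,t)\mapsto(y,t-Ly)$, the projection $\K$ of $\Gamma$ onto
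$\R^{n-m}$ satisfies $|\K|\leq e(nm)^mb$.
\end{lemma}

\begin{proof}
Let $\Delta$ be a simplex of maximal volume in the projection $\pi(\Gamma)\subset\R^m$. By maximality, the barycentric coordinates of any point of
$\pi(\Gamma)$ with respect to $\Delta$ are at most $1$. So $\pi(\Gamma)$ lies in a translate of $-m\Delta$, and
$|\Gamma|\leq m^m|\Delta|\,b$. Lift the vertices of $\Delta$ to points of $\Gamma$, and choose $L$ so that these points are mapped into
$\R^m\times\{t_0\}$ for some $t_0$. In the new coordinates
$\Gamma\supset(1-\frac1n)\Gamma+\frac1n(\Delta\times\{t_0\})$. By Fubini's Theorem,
$$
|\Gamma|\geq\bigl(1-\tfrac1n\bigr)^{n-m}|\K|\,n^{-m}|\Delta|\geq e^{-1}n^{-m}|\K|\,|\Delta|.\qedhere
$$
\end{proof}

\section*{Appendix B. A lower bound in Theorem \ref{thm:main}}

We construct sets $A\subset\R^n$, for $n$ large and even, that satisfy \eqref{eq:doubling} with $K=2$ and have the following property.
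For each fixed $d$ and all sufficiently large $n$, every invertible linear image $S$ of a product $Y\times\K$, with $Y\subset\R^d$ measurable and
$\K$ convex, satisfies
$$
|A\setminus S|\leq\frac{|A|}{100}\quad\Longrightarrow\quad|S|\geq\frac{\sqrt n}{40}\,|A|.
$$
The set $A$ is a union of two convex bodies that are far apart, but that no projection of bounded rank can tell apart.

Write $n=2m$. Let $D\subset\R^m$ be the centered ball of radius $\rho=\sqrt{m+2}$, whose uniform measure is isotropic. Set
$a:=1/(2\sqrt m)$ and
$$
A_t:=(1+ta)D\times(1-ta)D\quad(-1\leq t\leq1),\qquad A:=A_{-1}\cup A_1.
$$
Then $A_t=\frac{1-t}2A_{-1}+\frac{1+t}2A_1$ and $\frac34|A_0|\leq|A_t|\leq|A_0|$, while
$|A_{-1}\cap A_1|=(1-a)^{n}|A_0|=o(|A_0|)$. Since $A^{[2]}=A\cup A_0$, we get
$|A^{[2]}|\leq(\frac53+o(1))|A|$.

Let $S$ be as above, with $|A\setminus S|\leq|A|/100$. Its sections parallel to some subspace $V$ of codimension $d$ are convex. Let $f_\pm$ be the densities of the
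orthogonal projections onto $V^\perp$ of the uniform probability measures on $A_{\pm1}$. They are log-concave and centered, and their covariance matrices
tend to the identity. Such densities on $\R^d$ form a precompact subset of $L^1$. Writing both measures as linear images of the uniform
measure on $A_0$, we see that the quadratic Wasserstein distance between $f_+$ and $f_-$ is at most $2a\sqrt d$, which tends to $0$. Hence
$\|f_+-f_-\|_{L^1}\to0$ as $n\to\infty$, uniformly in $V$.

Let $g_\pm(y)$ be the measure of the section of $S\cap A_{\pm1}$ over $y\in V^\perp$. By the convexity of the sections of $S$ and the
Brunn-Minkowski inequality, for large $n$ we have
$$
|S\cap A_t|\geq\int_{V^\perp}\min\{g_+,g_-\}\geq\bigl(1-o(1)-\tfrac4{100}\bigr)|A_1|\geq\tfrac23|A_0|
\qquad\forall\,t\in[-1,1].
$$
Now consider the shells
$$
A_t':=\bigl\{(x,x')\in A_t:|x|\geq(1-\tfrac3m)(1+ta)\rho\bigr\}.
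$$
Since $|A_t\setminus A_t'|\leq e^{-3}|A_0|$, we have $|S\cap A_t'|\geq|A_0|/2$. A given point belongs to $A_t'$ only for $t$ in an interval of
length at most $6/(ma)=12/\sqrt m$. Integrating over $t\in[-1,1]$, we conclude that
$$
|S|\geq\frac{\sqrt m}{12}|A_0|\geq\frac{\sqrt m}{24}|A|\geq\frac{\sqrt n}{40}|A|.
$$

\end{document}
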